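\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\newcommand{\QD}{\mathbf{QD}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ends}[1]{\langle #1\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\val}{val}

\title[A short proof of the Torelli theorem for graphs]
{A short proof of the Torelli theorem for graphs via quasistable divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu and Pacini proved that the poset of quasistable divisors of a graph
determines, and is determined by, the biconnected components of the graph
obtained by contracting all bridges. We give a short, self-contained proof.
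Every cover relation of the poset has a direction, which is a difference of two
vertices. The elements of rank two show that an isomorphism of posets respects
directions, and the elements of corank one show which directions leave the same
vertex. The version for tropical curves follows from the same argument.
\end{abstract}

\maketitle

\section{Introduction}

By the Torelli theorem, a smooth projective curve can be recovered from its
principally polarized Jacobian. For graphs the analogous invariant is weaker:
Caporaso and Viviani \cite{CVGraphs} showed that the Albanese torus of a
bridgeless graph remembers exactly its class under cyclic equivalence. They used
this to describe the fibers of the Torelli map for stable curves
\cite{CVCurves}; see \cite{APP} for a recent different approach to the latter
problem. A divisor-theoretic criterion for a cyclic equivalence to come from an
isomorphism of graphs is given in \cite{Griffith}.

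Abreu and Pacini \cite{AP} considered a finer invariant of a graph $\Gamma$. It
is the poset $\QD(\Gamma)$ of quasistable pseudo-divisors of degree $g-1$, which
indexes the strata of the Esteves compactified Jacobian \cite{Esteves} of a
nodal curve with dual graph $\Gamma$. Our purpose is to give a simpler proof of
their main theorem, in which $\Br(\Gamma)$ denotes the set of bridges.

\begin{thm}[Theorem \ref{thm:main}]
For graphs $\Gamma$ and $\Gamma'$, we have $\QD(\Gamma)\cong\QD(\Gamma')$ if and
only if $\Gamma/\Br(\Gamma)$ and $\Gamma'/\Br(\Gamma')$ have the same
biconnected components, counted with multiplicity and up to isomorphism of
unweighted graphs.
\end{thm}

The only earlier proof we know is the one in \cite{AP}. It turns an isomorphism
of posets into a bijection of edges. Because of parallel edges, this requires
classifying the copies of two auxiliary posets in $\QD(\Gamma)$, treating
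certain ``special pairs'' of edges separately, and modifying the given
isomorphism. The bijection is shown to be a cyclic equivalence, the vertices are
recognized among the bonds, and an induction reduces the general case to the
biconnected one.

We use none of these steps. A cover relation in $\QD(\Gamma)$ moves a chip from
the middle of an edge to one of its ends $s$. If $t$ is the other end, we record
only the divisor $t-s$, which we call the \emph{direction} of the cover. The
proof then consists of two observations.
\begin{enumerate}
\item The minimal elements below an element of rank two form a parallelogram,
possibly degenerate. This forces an isomorphism of posets to take covers with
equal directions to covers with equal directions.
\item An element of corank one amounts to a connected spanning subgraph with a
single cycle, together with a vertex $v$ of that cycle. Its covers point from
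$v$ to the neighbors of $v$ on the cycle. Thus the poset knows which directions
leave the same vertex of the same biconnected component.
\end{enumerate}
Together they reconstruct all the biconnected components at once. Parallel edges
have the same directions, so we only have to count them. Keeping track of their
lengths gives the tropical theorem of \cite{AP} as well.

\begin{thm}[Theorem \ref{thm:tropical}]
The Jacobian of a bridgeless tropical curve, as a polyhedral complex with cells
indexed by quasistable pseudo-divisors, determines the biconnected components of
the curve.
\end{thm}

Several ingredients come from earlier work. We describe $\QD(\Gamma)$ by the
break divisors of Mikhalkin and Zharkov \cite{MZ}. This description is known
(see \cite[Lemma 3.3]{ABKS} and \cite[Section 5]{CPS}), and the resulting poset
indexes the cells of the decomposition of the tropical Jacobian constructed in
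\cite{ABKS}. Yuen \cite{Yuen} lists those cells and relates their walls to
spanning subgraphs with one cycle. Propagating information across elements of
rank two by a connectedness argument is an idea already used in
\cite[Propositions 3.3 and 5.6]{AP}; it is also how hyperplanes in cube
complexes are defined \cite{Sageev}. The product decomposition behind the ``if''
part is \cite[Corollary 5.21]{AP}. Our contribution is to use directions and
elements of corank one for the reconstruction. Everything we need is proved
below, except Hall's marriage theorem and textbook facts on blocks and spanning
trees.

\section{Preliminaries}

\subsection{Posets}
We write $z\succ z'$, and call this relation a \emph{cover}, if $z>z'$ and no
element lies strictly between them. The \emph{rank} of an element $z$ of a
finite poset is the largest length of a chain with top element $z$. Isomorphisms
preserve covers and ranks.

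\subsection{Graphs}
A graph $\Gamma$ is finite and, as is implicit in \cite{AP}, connected. It may
have loops and parallel edges, and it has a weight function
$w\colon V(\Gamma)\to\mathbb Z_{\ge0}$. Its genus is
$g=b_1(\Gamma)+\sum_v w(v)$. For $S\subset E(\Gamma)$, we let $\Gamma_S$ be the
result of deleting the edges in $S$, and $\Gamma^S$ the result of inserting a
vertex $v_e$ of weight $0$ in each edge $e\in S$. We regard spanning trees as
sets of edges. Loops and pairs of parallel edges count as cycles.

Being equal or lying on a common cycle is an equivalence relation on
$E(\Gamma)$. The subgraphs formed by its classes are the \emph{blocks} of
$\Gamma$ (see \cite[Chapter 3]{Diestel}). In particular, each loop and each
bridge is a block. The blocks can be ordered so that each one after the first
meets the union of its predecessors in exactly one vertex. The spanning trees of
$\Gamma$ are the unions of spanning trees of the blocks. Contracting the bridges
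does not affect the other blocks, so \emph{the biconnected components of
$\Gamma/\Br(\Gamma)$ are the blocks of $\Gamma$ that are not bridges}.

An \emph{arc} of $\Gamma$ is an ordered pair $(s,t)$ of distinct vertices joined
by an edge that is not a bridge. Its \emph{tail} is $s$, and its
\emph{multiplicity} is the number of edges joining $s$ and $t$. These edges lie
in a single block, called the \emph{block of the arc}.

\subsection{Divisors on graphs}
Let $\Div(\Gamma)$ be the free abelian group on $V(\Gamma)$. We identify an arc
$(s,t)$ with the divisor $t-s$, which determines it. For $S\subset E(\Gamma)$,
put
\[
\ends{S}=\Big\{\sum_{e\in S}s_e \;:\; s_e \text{ is an end of } e\Big\}
\subset\Div(\Gamma),\qquad \ends{\emptyset}=\{0\}.
\]

A \emph{pseudo-divisor} on $\Gamma$ is a pair $(S,D)$ with $S\subset E(\Gamma)$,
$D\in\Div(\Gamma^S)$ and $D(v_e)=1$ for all $e\in S$. The canonical polarization
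on $\Gamma^S$ is $\mu(v)=w(v)-1+\val(v)/2$. For $W\subset V(\Gamma^S)$, let
$\delta_W$ be the number of edges with exactly one end in $W$, and put
\[
\beta(W)=D(W)-\mu(W)+\frac{\delta_W}{2},
\]
where a function on vertices is extended to sets by summation. Fix
$v_0\in V(\Gamma)$. A pseudo-divisor with $\deg D=g-1$ is \emph{quasistable} if
$\beta(W)\geq0$ for every nonempty $W$, and $\beta(W)>0$ when moreover
$v_0\notin W$. The quasistable pseudo-divisors form the poset $\QD(\Gamma)$, in
which $(S,D)\ge(S',D')$ if $S'\subset S$ and $D'$ arises from $D$ by moving the
chip at $v_e$ to an end of $e$, for each $e\in S\setminus S'$.

\section{The poset of quasistable divisors}

We first replace the inequalities by spanning trees.

\begin{Def}
Let $\B(\Gamma)$ be the set of pairs $(S,D)$, with $S\subset E(\Gamma)$ and
$D\in\Div(\Gamma)$, such that $D\in\ends{E(\Gamma)\setminus(S\cup T)}$ for some
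spanning tree $T$ of $\Gamma$ disjoint from $S$. We order it by
\[
(S,D)\geq(S',D')\iff S'\subset S\ \text{ and }\ D'-D\in\ends{S\setminus S'}.
\]
\end{Def}

This poset does not involve $w$ or $v_0$. The elements covered by $(S,D)$ are
the pairs $(S\setminus\{e\},D+s)$, where $e\in S$ and $s$ is an end of $e$.
Hence $(S,D)$ has rank $|S|$, and the largest rank is $b_1(\Gamma)$. We identify
an element $(\emptyset,D)$ of rank $0$ with $D$ and call it a \emph{break
divisor}. If $e$ is not a bridge and $e\notin S$, then by definition
\begin{equation}\label{eq:delete}
(S\cup\{e\},D)\in\B(\Gamma)\iff(S,D)\in\B(\Gamma_{\{e\}}).
\end{equation}

\begin{Prop}\label{prop:model}
The map $(S,D)\mapsto(S,D|_{V(\Gamma)}-w+v_0)$ is an isomorphism
$\QD(\Gamma)\to\B(\Gamma)$.
\end{Prop}

\begin{proof}
Let $(S,D)$ be a pseudo-divisor of degree $g-1$, and put $d(v)=D(v)-w(v)+1$ for
$v\in V(\Gamma^S)$. If $E(W)$ is the set of edges of $\Gamma^S$ with both ends
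in $W$, then $\val(W)=2|E(W)|+\delta_W$, so
\[
\beta(W)=d(W)-|E(W)|,\qquad \beta(V(\Gamma^S))=0.
\]
It follows that $\beta\ge0$ if and only if $d$ is the indegree function of an
orientation of $\Gamma^S$. This is Hakimi's criterion \cite{Hakimi}: apply
Hall's theorem to match each edge with one of $d(v)$ copies of one of its ends
$v$. For such an orientation, $\beta(W)$ counts the edges entering $W$. Thus
$(S,D)$ is quasistable if and only if $d$ is the indegree function of an
orientation in which every vertex can be reached from $v_0$.

Since $d(v_e)=2$, each $v_e$ is a sink. So the condition says that
$d|_{V(\Gamma)}$ is the indegree function of an orientation of $\Gamma_S$
containing a spanning tree $T$ directed away from $v_0$. Such a tree contributes
$1$ to the indegree of each vertex other than $v_0$, and the remaining edges may
be oriented freely. The condition therefore reads
$D|_{V(\Gamma)}-w+v_0\in\ends{E(\Gamma)\setminus(S\cup T)}$ for some $T$. This
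gives the bijection, and the two orders agree by definition.
\end{proof}

\begin{Def}
The \emph{skeleton} $K(\Gamma)$ is the graph whose vertices and edges are the
elements of $\B(\Gamma)$ of rank $0$ and $1$, each edge joining the vertices
that it covers. Thus, if $e$ has ends $s$ and $t$, the edge $(\{e\},D)$ joins
$D+s$ and $D+t$.
\end{Def}

\begin{Lem}\label{lem:skeleton}
The skeleton has the following properties.
\begin{enumerate}
\item If $x\neq y$ are adjacent vertices, then $y-x$ is an arc $t-s$, and every
arc occurs in this way. The edges joining $x$ and $y$ are the pairs
$(\{e\},x-s)$, where $e$ runs over all the edges of $\Gamma$ joining $s$ and $t$.
\item The loops at any vertex $x$ are the pairs $(\{e\},x-s_e)$, where $e$ runs
over all the loops of $\Gamma$ and $s_e$ is the end of $e$.
\item $K(\Gamma)$ is connected.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) An edge $e$ occurs in an element $(\{e\},D)$ exactly when some spanning tree
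avoids it, that is, when it is not a bridge. If $x=D+s$ and $y=D+t$, then $x$
and $y$ determine $s$, $t$ and $D$. Any edge joining $s$ and $t$ can replace
$e$, because exchanging two parallel edges is an automorphism of $\Gamma$ that
fixes all vertices.

(2) A loop $e$ lies in no spanning tree, so it contributes $s_e$ to every break
divisor.

(3) For a spanning tree $T$, the vertices in $\ends{E(\Gamma)\setminus T}$ lie
in one component of $K(\Gamma)$, since we can change the chosen ends one at a
time. Any two spanning trees are linked by a sequence of single exchanges, so it
suffices to compare the components of two trees $U\setminus\{e_1\}$ and
$U\setminus\{e_2\}$. Here $U$ is a connected spanning subgraph with a unique
cycle $C$, and $e_1,e_2\in C$. Choose $R\in\ends{E(\Gamma)\setminus U}$. The
edges $(\{e\},R)$ with $e\in C$ form a copy of $C$ in $K(\Gamma)$, which meets
both components.
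\end{proof}

\section{Special subposets}

We now examine what lies below an element of rank two, below a cover, and above
an element of corank one.

\begin{Def}
A \emph{square} is a closed walk $x_1,x_2,x_3,x_4,x_1$ in $K(\Gamma)$ along four
distinct edges that all lie below one element of rank $2$. Its vertices need not
be distinct.
\end{Def}

\begin{Lem}\label{lem:square}
Every square satisfies $x_1+x_3=x_2+x_4$.
\end{Lem}

\begin{proof}
Let $(\{e_1,e_2\},D)$ be the element of rank $2$. It covers four elements, so
$e_1$ has distinct ends $s,t$ and $e_2$ has distinct ends $u,v$. If
$\{s,t\}\neq\{u,v\}$, the four edges form a cycle through the distinct vertices
\[
D+s+u,\quad D+t+u,\quad D+t+v,\quad D+s+v,
\]
and both pairs of opposite vertices have sum $2D+s+t+u+v$. If $\{s,t\}=\{u,v\}$,
two of the edges join $D+s+t$ to $D+2s$ and the other two join it to $D+2t$.
Then every second vertex of the walk is $D+s+t$, and the remaining two are
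$D+2s$ and $D+2t$. The equality holds again.
\end{proof}

\begin{Def}
The \emph{direction} of a cover $(S,D)\succ(S\setminus\{e\},D+s)$ is the divisor
$t-s$, where $s$ and $t$ are the ends of $e$. It is $0$ if $e$ is a loop, and an
arc otherwise. For $z=(S,D)$, we let $M(z)=D+\ends{S}$ be the set of break
divisors below $z$.
\end{Def}

\begin{Lem}\label{lem:direction}
The direction of a cover $z\succ z'$ is the unique divisor $a$ such that
\[
M(z)=M(z')\cup(M(z')+a).
\]
Moreover, every $x\in M(z')$ is joined to $x+a$ by an edge of $K(\Gamma)$.
\end{Lem}

\begin{proof}
Write $z=(S,D)$ and $z'=(S\setminus\{e\},D+s)$. Then $M(z)$ consists of the ends
$D+R+s$ and $D+R+t$ of the edges $(\{e\},D+R)$, for $R\in\ends{S\setminus\{e\}}$,
and $M(z')$ consists of the ends $D+R+s$. This proves everything except
uniqueness. For that, order $\Div(\Gamma)$ lexicographically. Passing from a
finite nonempty set $M$ to $M\cup(M+a)$ adds $a$ to one of $\max M$, $\min M$
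and leaves the other unchanged. So $a$ is the change in $\max+\min$.
\end{proof}

\begin{Lem}\label{lem:corank}
Two distinct arcs have the same tail and the same block if and only if they are
the directions of two covers $z_1\succ c$ and $z_2\succ c$ of one element $c$ of
rank $b_1(\Gamma)-1$.
\end{Lem}

\begin{proof}
The elements of rank $b_1(\Gamma)-1$ are the pairs $c=(S,v)$, where $\Gamma_S$
is connected with a unique cycle $C$, and $v$ is a vertex of $C$. The elements
covering $c$ are the pairs $(S\cup\{e\},0)$, where $e$ is an edge of $C$ at $v$.
The directions of these covers are therefore the divisors $u-v$, with $u$ a
neighbor of $v$ on $C$. Two such arcs have the same tail and the same block.

Conversely, let $u_1-v$ and $u_2-v$ be distinct arcs with the same block. Choose
edges $e_i$ joining $v$ to $u_i$, and a cycle $C$ containing both. Extend the
path $C\setminus\{e_1\}$ to a spanning tree $T$, and let $S$ be the complement
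of $T\cup\{e_1\}$. Then $c=(S,v)$ has the required covers.
\end{proof}

\section{Torelli theorem for graphs}

\begin{Thm}[{\cite[Theorem 5.1]{AP}}]\label{thm:main}
For graphs $\Gamma$ and $\Gamma'$, the following are equivalent.
\begin{enumerate}
\item $\QD(\Gamma)\cong\QD(\Gamma')$ as posets.
\item The biconnected components of $\Gamma/\Br(\Gamma)$ can be matched
bijectively with those of $\Gamma'/\Br(\Gamma')$ so that matched components are
isomorphic as unweighted graphs.
\end{enumerate}
\end{Thm}

We prepare one proposition for each implication. An isomorphism
$\B(\Gamma)\to\B(\Gamma')$ induces an isomorphism of skeletons and takes squares
to squares, since these notions are defined by the order alone.

\begin{Prop}\label{prop:arcs}
Let $f\colon\B(\Gamma)\to\B(\Gamma')$ be an isomorphism. There is a bijection
$\varphi$ from the arcs of $\Gamma$ to the arcs of $\Gamma'$ such that
\begin{equation}\label{eq:phi}
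f(y)-f(x)=\varphi(y-x)\quad\text{for all adjacent vertices $x\neq y$ of $K(\Gamma)$.}
\end{equation}
If a cover $z\succ z'$ has direction $a\neq0$, then $f(z)\succ f(z')$ has
direction $\varphi(a)$.
\end{Prop}

\begin{proof}
Fix an arc $t-s$ and an edge $e$ joining $s$ and $t$. By Lemma
\ref{lem:skeleton}(1) and \eqref{eq:delete}, the adjacent pairs $x,y$ with
$y-x=t-s$ are the pairs $D+s,D+t$, where $D$ is a vertex of $K(\Gamma_{\{e\}})$.
We claim that
\[
\Delta(D)=f(D+t)-f(D+s)
\]
does not depend on $D$. By Lemma \ref{lem:skeleton}(3), it is enough to compare
the ends $D_1\neq D_2$ of an edge $(\{e_0\},D_0)$ of $K(\Gamma_{\{e\}})$. By
\eqref{eq:delete} we have $(\{e,e_0\},D_0)\in\B(\Gamma)$, and the four edges
below this element form a square
\[
D_1+s,\quad D_1+t,\quad D_2+t,\quad D_2+s.
\]
Lemma \ref{lem:square}, applied to the image of this square, gives
$\Delta(D_1)=\Delta(D_2)$, as claimed. Define $\varphi(t-s)$ to be the constant
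value of $\Delta$. It is an arc by Lemma \ref{lem:skeleton}(1), and
\eqref{eq:phi} holds. The same construction for $f^{-1}$ gives the inverse of
$\varphi$.

Now let $z\succ z'$ have direction $a\ne0$. By Lemma \ref{lem:direction} and
\eqref{eq:phi}, we have $f(x+a)=f(x)+\varphi(a)$ for all $x\in M(z')$. Applying
$f$ to the equality in that lemma, we obtain
\[
M(f(z))=M(f(z'))\cup\big(M(f(z'))+\varphi(a)\big).
\]
By uniqueness, $\varphi(a)$ is the direction of $f(z)\succ f(z')$.
\end{proof}

\begin{Prop}\label{prop:product}
If $H_1,\dots,H_k$ are the blocks of $\Gamma$, then
$\B(\Gamma)\cong\prod_i\B(H_i)$.
\end{Prop}

\begin{proof}
The map $(S_i,D_i)_i\mapsto(\bigcup S_i,\sum D_i)$ is well defined and
surjective, by the description of the spanning trees of $\Gamma$, and it
preserves the order. It remains to show that it reflects the order, as this
also gives injectivity. Suppose that
$(\bigcup S_i,\sum D_i)\ge(\bigcup S_i',\sum D_i')$. Then $S_i'\subset S_i$, and
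there are $R_i\in\ends{S_i\setminus S_i'}$ such that the divisors
$N_i=D_i'-D_i-R_i$ on $H_i$ have sum zero. Each $N_i$ has degree zero, because
$\deg D_i=b_1(H_i)-|S_i|$ and likewise for $D'_i$. Number the blocks so that
each meets the union of its predecessors in at most one vertex. Then $N_k$ is
supported on at most one vertex, hence vanishes. By descending induction all the
$N_i$ vanish, which means that $(S_i,D_i)\ge(S_i',D_i')$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:model}, we may replace $\QD$ by $\B$. If $H$ is a
bridge, $\B(H)$ has one element. Hence (2) implies (1) by Proposition
\ref{prop:product}.

Conversely, let $f\colon\B(\Gamma)\to\B(\Gamma')$ be an isomorphism. By Lemma
\ref{lem:skeleton}(2), the graphs have the same number of loops. Let $G$ be the
disjoint union of the blocks of $\Gamma$ that are neither loops nor bridges, and
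define $G'$ similarly. It remains to prove that $G\cong G'$, since an
isomorphism matches the connected components.

Regard each arc of $\Gamma$ as an arc of its own block, hence of $G$. Every
vertex of $G$ is the tail of an arc, and two arcs have the same tail in $G$
exactly when they have the same tail and the same block in $\Gamma$. Let
$\varphi$ be given by Proposition \ref{prop:arcs}. Both $f$ and $f^{-1}$
preserve ranks and, through $\varphi$ and $\varphi^{-1}$, directions. In
particular $b_1(\Gamma)=b_1(\Gamma')$. By Lemma \ref{lem:corank}, two arcs have
the same tail in $G$ if and only if their images have the same tail in $G'$. So
there is a bijection $\psi\colon V(G)\to V(G')$ that takes the tail of each arc
$a$ to the tail of $\varphi(a)$.

By \eqref{eq:phi} we have $\varphi(-a)=-\varphi(a)$. Hence $\varphi$ takes each
arc $(s,t)$ of $G$ to the arc $(\psi(s),\psi(t))$ of $G'$. Finally, choose
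adjacent vertices $x,y$ of $K(\Gamma)$ with $y-x=a$. By Lemma
\ref{lem:skeleton}(1), the multiplicity of $a$ is the number of edges joining
$x$ and $y$. This equals the number of edges joining $f(x)$ and $f(y)$, which is
the multiplicity of $\varphi(a)$. As $\varphi$ is a bijection, $\psi$ preserves
the number of edges between any two vertices. Therefore $G\cong G'$.
\end{proof}

\section{Torelli theorem for tropical curves}

Let $X$ be a tropical curve with canonical model $\Gamma$ and edge lengths
$\ell$. Its bridges and biconnected components are those of $\Gamma$, with these
lengths. The Jacobian $J(X)$ is a polyhedral complex with one cell
$\prod_{e\in S}[0,\ell(e)]$ for each $(S,D)\in\QD(\Gamma)$, the cells being
glued according to the order of $\QD(\Gamma)$ \cite[Theorem 5.10]{APUniversal}.
As in \cite{AP}, an isomorphism of such complexes preserves the cells, their
incidences, and the lengths of the one-dimensional cells.

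\begin{Thm}[{\cite[Theorem 6.1]{AP}}]\label{thm:tropical}
If the Jacobians of two bridgeless tropical curves $X$ and $X'$ are isomorphic
as polyhedral complexes, then the biconnected components of $X$ and $X'$ can be
matched bijectively so that matched components are isomorphic.
\end{Thm}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be the canonical models, and give each edge
$(\{e\},D)$ of their skeletons the length of $e$. We have an isomorphism
$f\colon\B(\Gamma)\to\B(\Gamma')$ preserving these lengths. In the proof of
Theorem \ref{thm:main} we counted edges by means of Lemma
\ref{lem:skeleton}(1) and (2). The same statements show that the edges of $G$
joining $s$ and $t$ have the same multiset of lengths as the edges of $G'$
joining $\psi(s)$ and $\psi(t)$, and that the loops of $\Gamma$ and $\Gamma'$
have the same multiset of lengths. So the isomorphisms between the blocks can be
chosen to preserve lengths.
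\end{proof}

\end{document}
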